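\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fp}{{\mathfrak p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}

\title[Symplectic cones of positive weight]{Symplectic cones of positive weight:
counterexamples in characteristic $p$ and an obstruction over $\C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Namikawa asked whether a normal cone with a symplectic form of positive
weight on its smooth locus must have symplectic singularities.
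We construct four-dimensional counterexamples in every characteristic
$p\geq 5$. The construction is independent of $p$. Over $\C$ it yields a
ring which is not finitely generated, because of an explicit non-zero residue.
The question over $\C$ remains open.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}\label{def}
Let $K$ be an algebraically closed field. A {\em weakly symplectic cone of
weight $l$} is a normal affine variety $X=\Spec\bigoplus_{j\geq0}R_j$, with
$R_0=K$, together with a symplectic form $\omega$ on $X_{reg}$ which is
homogeneous of degree $l$. It has {\em symplectic singularities} if
$\omega$ is regular along every prime divisor on every normal variety proper and
birational over $X$.
\end{definition}

Over $\C$ the last condition is that of Beauville \cite{B}, and the basic
examples are normalizations of nilpotent orbit closures. Brion and Fu
\cite{BF} showed that symplectic resolutions of such cones are Springer
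resolutions, when $l=1$ and the grading comes from the dilations of a vector
space. Namikawa \cite{N2} then characterized normal nilpotent orbit closures by
their weights. By work of Namikawa--Odaka \cite{NO} and Odaka \cite{O},
every complex symplectic singularity is a hyperk\"ahler cone.

All these results assume that $\omega$ extends. This forces $l>0$
\cite[Lemma 2.2]{N1}, and in the problems at the end of \cite{N1} Namikawa
asks for the converse:
\begin{center}
{\em Does a weakly symplectic cone of positive weight\\ have symplectic singularities?}
\end{center}
A positive answer would make condition (iii) of \cite[Definition 1]{BF}
redundant. The hypothesis $R_0=K$ matters here. Indeed, let $S$ be the singular
normal complex surface with free tangent sheaf found in \cite{OA}. Then
$S\times\C^2$ is symplectic of weight one on its smooth locus, and it is
not log canonical by \cite{D}.

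We have not been able to settle Namikawa's question over $\C$. We construct a
candidate counterexample over any field of characteristic different from $2$
and $3$, and determine what becomes of it.

Give $\A^3$ the contact form $\theta=d\zeta+z_2dz_1-z_1dz_2$. Let $g$ be the
coordinate on $\Gm$, so that $\omega=d(g\theta)$ is a symplectic form on
$X^\circ=\Gm\times\A^3$. The functions
\[ \sigma=1/z_1,\qquad s=z_2/z_1,\qquad e=\zeta/z_1 \]
are coordinates on a chart of $\PP^3\supset\A^3$. Let $P=(s_P,e_P)$ be a point
of the plane at infinity $\sigma=0$, and put
\[ \beta_P=3(s-s_P)+\sigma(e+2e_P). \]
Let $v_P$ be the monomial valuation in $(g,\sigma,e-e_P,\beta_P)$ with
weights $(1,2,1,4)$. For a finite set $\cP$ of such points, define
\[ R(\cP)=\{f\in K[g^{\pm1},z_1,z_2,\zeta]\mid v_P(f)\geq0
\text{ for all }P\in\cP\}, \]
graded by the degree in $g$.

\begin{theorem}\label{main}
Let $K$ have characteristic $p\neq2,3$, and let $k\geq2$. Let $\cP$ be the grid
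$F(s)=\Psi(e)=0$, where $F$ and $\Psi$ are polynomials of degrees $4k$ and $k$ with
simple roots. Put $R=R(\cP)$. Then

(i) $R$ is a normal Poisson domain, with $R_j=0$ for $j<0$, $R_0=K$ and $R_1=Kg$.

(ii) If $p>0$, then $R$ is finitely generated, and $X=\Spec R$ is a weakly
symplectic cone of dimension $4$ and weight $1$.

(iii) If $p>0$, some divisor over $X$ has discrepancy $2-4k$. So $X$ is not log
canonical, and it does not have symplectic singularities.

(iv) If $p>0$, the Poisson bracket of $X$ vanishes identically on a surface.

(v) If $K=\C$, then $R$ is not finitely generated.
\end{theorem}

Products with copies of $\A^2/\pm1$ give counterexamples of weight one in all even
dimensions $\geq4$. Other pathological cones in characteristic $p$ arise as
cotangent bundles of graded singularities with free tangent sheaf
(cf.\ \cite{L}). Those carry a Hamiltonian $\Gm$-action and are built from $p$.
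Here the only Hamiltonian of degree one is $g$, which generates the translations
of $\zeta$, and the definition of $R$ does not involve $p$.

Part (v) follows from a strict form of B\'ezout's inequality
(Proposition \ref{bezout}), which holds for every set $\cP$. Its proof is a
residue computation of the same kind as the Reiss relation \cite[Chapter 5]{GH}.
Defining a ring by vanishing conditions at points of a plane goes back to Nagata
\cite{Na}. The use of the Frobenius map to remove an infinitesimal obstruction is
the idea behind Keel's theorem \cite{K}. Our proofs do not rely on these two results.

\section{Proof of Theorem \ref{main}}

Every non-zero homogeneous element of $K[X^\circ]$ can be written uniquely as
\begin{equation}\label{form}
g^j\sigma^{-D}\varphi,\qquad
\varphi=\varphi_0(s,e)+\sigma\varphi_1(s,e)+\cdots,\qquad
\deg\varphi\leq D,\quad \varphi_0\neq0.
\end{equation}
Here $D$ is its degree in $z_1,z_2,\zeta$. Let $\fa_{P,m}\subset K[\sigma,s,e]$
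be the ideal defined by $v_P\geq m$. The element \eqref{form} lies in $R(\cP)$
if and only if $\varphi\in\fa_{P,m}$ for all $P\in\cP$, where
\[ m=2D-j. \]
The image $I_{P,m}$ of $\fa_{P,m}$ in $K[s,e]$ is generated by the monomials
$(s-s_P)^a(e-e_P)^b$ with $4a+b\geq m$. Put
\[ \varepsilon_P=\tfrac13(e+2e_P)=e-\tfrac23(e-e_P),\quad\text{so that}\quad
s=s_P+\tfrac13\beta_P-\sigma\varepsilon_P. \]
Expanding in powers of $\sigma$, with $e$ and $\beta_P$ fixed, we find
\begin{equation}\label{first}
\varphi\in\fa_{P,m}\ \Longrightarrow\ \varphi_0\in I_{P,m}\ \text{ and }\
\varphi_1-\varepsilon_P\,\partial_s\varphi_0\in I_{P,m-2}.
\end{equation}

\begin{lemma}\label{chart}
The valuation $v_P$ is the order along a prime divisor on a smooth affine
variety $V_P$, birational to $X^\circ$, on which $\omega$ is symplectic.
If $P\in\cP$, then $R(\cP)\subset K[V_P]$.
\end{lemma}
\begin{proof}
The substitution $z_2'=z_2-s_Pz_1+e_P$, $\zeta'=\zeta-e_Pz_1$ preserves
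$\theta$, and $\beta_P=\sigma^2(\zeta'+3z_1z_2')$. Put
\[ \sigma=t^2,\qquad e-e_P=qt,\qquad \beta_P=bt^4,\qquad g=ht. \]
Then $z_1=t^{-2}$, $\zeta'=q/t$ and $3z_1z_2'=b-q/t$, which gives
\begin{equation}\label{local}
3g\theta=h\,(4\,dq-4b\,dt-t\,db).
\end{equation}
The form $\alpha$ in parentheses satisfies
$\alpha\wedge d\alpha=-12\,dq\wedge db\wedge dt$. Hence $\omega$ is symplectic
on $\Spec K[t,q,b,h^{\pm1}]$. Let $V_P$ be the quotient of this variety by the
free involution $(t,q,b,h)\mapsto(-t,-q,b,-h)$. Then $v_P$ is the order along
$t=0$, and the complement of this divisor is the open subset $z_1\neq0$ of $X^\circ$.
\end{proof}

Thus $R(\cP)$ is an intersection of normal Poisson rings, so it is a normal
Poisson domain. It contains $g$, $g^2z_1$, $g^2z_2$ and $g^2\zeta$.

Until Proposition \ref{bezout}, let $\cP$ be the grid of Theorem \ref{main}.
The polynomials
\[ s^ie^{i'}F^a\Psi^b\qquad(0\leq i<4k,\ \ 0\leq i'<k,\ \ a,b\geq0) \]
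form a basis of $K[s,e]$. Their terms of highest degree are distinct monomials, of degree
$i+i'+k(4a+b)$. Near $P$, the polynomials $F$ and $\Psi$ are unit multiples of
$s-s_P$ and $e-e_P$. So the ideal $I_m=\bigcap_PI_{P,m}$ is spanned by the basis
elements with $4a+b\geq m$. We deduce the following.

\smallskip
(a) A non-zero element of $I_m$ has degree $\geq km$. If its degree is $km$, it is a
linear combination of the $F^a\Psi^b$ with $4a+b=m$.

(b) For $m\geq1$, the polynomials of degree $\leq km+4k-2$ map onto
$K[s,e]/I_m=\prod_PK[s,e]/I_{P,m}$.
\smallskip

Let $w$ be the monomial valuation given by
\[ w(g)=k,\qquad w(z_1)=w(z_2)=w(\zeta)=1-2k. \]
By taking initial forms, we regard $\mathrm{gr}_wR$ as a subring of $K[X^\circ]$. Put
\[ \bar x=g^{4(2k-1)}\sigma^{-4k}F(s),\qquad y=g^{2k-1}\sigma^{-k}\Psi(e). \]
These are algebraically independent, and $y\in R$.

\begin{lemma}\label{val}
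The valuation $w$ is non-negative on $R$. Its center $\fp$ satisfies
$K[y]\subset R/\fp\subset K[\bar x,y]$ and $\{R,R\}\subset\fp$.
\end{lemma}
\begin{proof}
The value of $w$ on \eqref{form} is $kj-(2k-1)D=D-km$. So the assertions on
$w$ and on $R/\fp$ follow from \eqref{first} and (a).

With $u_i=g^{1/2}z_i$ we have $\omega=dg\wedge d\zeta+2\,du_2\wedge du_1$. Hence
\[ \{g,\zeta\}=1,\qquad\{g,z_i\}=0,\qquad\{\zeta,z_i\}=\frac{z_i}{2g},
\qquad\{z_2,z_1\}=\frac1{2g}. \]
The inequality $w(\{f,f'\})\geq w(f)+w(f')+k-1$ therefore holds for the
coordinates. By the Leibniz rule it holds for all $f$ and $f'$. As $k\geq2$, we get
$\{R,R\}\subset\fp$.
\end{proof}

In particular $(2k-1)D\leq kj$ for all non-zero elements of $R_j$, which proves (i).

The next lemma shows that only the first order condition in \eqref{first} can
prevent a leading form from lifting to $R$.

\begin{lemma}\label{lift}
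Let $D\geq km$. Let $\varphi$ have degree $\leq D$ and lie in
$\fa_{P,m}+(\sigma^2)$ for all $P\in\cP$. Then $\varphi$ is congruent modulo
$\sigma^2$ to a polynomial of degree $\leq D$ in $\bigcap_P\fa_{P,m}$.
\end{lemma}
\begin{proof}
Suppose that $\varphi\equiv\sigma^nc_P$ modulo $\fa_{P,m}$ for all $P$, with
$n\geq2$. If $2n\geq m$, we are done. Otherwise (b) gives $c\in K[s,e]$ such that
$c-c_P\in\fa_{P,m-2n}+(\sigma)$ for all $P$, and
\[ \deg c\leq k(m-2n)+4k-2=km-n-(2k-1)(n-2)\leq D-n. \]
Then $\varphi-\sigma^nc$ has degree $\leq D$ and lies in
$\fa_{P,m}+(\sigma^{n+1})$ for all $P$. Repeat this step.
\end{proof}

For $a\geq1$, write $\tilde s=s_P+\beta_P/3$. Then $F(\tilde s)$ is divisible by
$\beta_P$, and
\[ F(s)^a\equiv F(\tilde s)^a-a\,\sigma\,\varepsilon_P\,
F'(\tilde s)F(\tilde s)^{a-1}\pmod{\sigma^2}. \]
So Lemma \ref{lift} applies to $F^a$ with $D=4ka$ and $m=4a-2$. If $a=p>0$,
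it also applies with $m=4p$. This shows that
\begin{equation}\label{lifts}
g^2\bar x^a\in\mathrm{gr}_wR\ \text{ for all }a\geq0,\qquad\text{and}\qquad
\bar x^p\in R/\fp\ \text{ if }p>0.
\end{equation}

\begin{proposition}\label{fg}
Let $p>0$, and let $x\in R$ be a homogeneous element with initial form
$\bar x^p$. Then $R$ is the normalization of
$K[g,g^2z_1,g^2z_2,g^2\zeta,x,y]$. Every prime divisor of $\Spec R$ on which $g$
vanishes is given by some $v_P$ with $P\in\cP$.
\end{proposition}
\begin{proof}
Let $R'\subset R$ be this normalization, so that $R'[1/g]=K[X^\circ]$. Let $v$ be
the valuation of a prime divisor of $\Spec R'$ on which $g$ vanishes, scaled so
that $v(g)=1$. We show that $v=v_P$ for some $P\in\cP$. It follows that the elements
of $R$ have no poles on $\Spec R'$, and hence $R=R'$.

The residues of $g^2z_1,g^2z_2,g^2\zeta,x,y$ generate a field of transcendence
degree $3$, so one of the first three is non-zero. Thus
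$\min(v(z_1),v(z_2),v(\zeta))=-2$, and the center of $v$ on $\PP^3$ lies at
infinity. As $gy$ and $g^{4p}x$ have positive value, the homogenizations of
$\Psi$ and $F$ vanish on this center. Their common zeros are the points of $\cP$.
So the center is a point $P\in\cP$, and $v(\sigma)=2$.

Write $x=g^{4p(2k-1)}\sigma^{-4kp}\varphi$. From $v(y)\geq0$ and $v(x)\geq0$ we
get $v(e-e_P)\geq1$ and $v(\varphi)\geq4p$. Now $\varphi$ is a linear combination
of monomials in $\sigma,e-e_P,\beta_P$ of weight $\geq4p$. Among them
$\beta_P^p$ occurs, because $\varphi_0=F^p$. If we had $0<v(\beta_P)<4$, it would
be the unique monomial of least value, giving $v(\varphi)<4p$. Hence $v(\beta_P)\geq4$.

These inequalities say that $v$ has a center on $V_P$, contained in the divisor $t=0$.
Under the morphism $V_P\to\Spec R'$ of Lemma \ref{chart}, this center dominates a
variety of dimension $3$. So it is the whole divisor, and $v=v_P$.
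\end{proof}

Let $p>0$. By Proposition \ref{fg}, at each point of codimension one $X$ is locally
isomorphic to $X^\circ$ or to some $V_P$. So $\omega$ is regular and
non-degenerate in codimension one, and therefore on $X_{reg}$. This proves (ii).

The canonical sheaf of $X$ is generated by $\omega^2$, which is a constant multiple of
\[ g^2z_1z_2\zeta\ \frac{dg}g\wedge\frac{dz_1}{z_1}\wedge
\frac{dz_2}{z_2}\wedge\frac{d\zeta}\zeta. \]
Since $k$ and $2k-1$ are coprime, $w$ is the order along a toric divisor. By Lemma
\ref{val} this divisor lies over $X$. The order of $\omega^2$ along it is
$w(g^2z_1z_2\zeta)-1=2-4k$, which proves (iii). By \eqref{lifts} the variety
$\Spec R/\fp$ is a surface, and Lemma \ref{val} gives (iv).

\medskip
We turn to $K=\C$. Below, $\Res$ denotes the Grothendieck residue of a $2$-form
with poles along two curves $u=0$ and $u'=0$. It is normalized so that
$d\log u\wedge d\log u'$ gives the intersection multiplicity. We write
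$A=\log u$ and $B=\log u'$, and use subscripts for partial derivatives.

We need two standard facts. Both follow by rescaling the variables, since
residues vary continuously with the coefficients.

\smallskip
(c) Give local coordinates at $P$ positive weights, and suppose that the initial
forms of $u$ and $u'$ are coprime. A form of positive weighted order has residue
zero at $P$. A form of order zero has the same residue as its initial form.

(d) Suppose that $u$ and $u'$ are polynomials whose top degree parts are coprime.
For a form of negative degree, the sum of all residues in $\C^2$ is zero. For a
form of degree zero, it is the residue at the origin of its top degree part.
\smallskip

In both statements the differentials of the coordinates count towards the weight.

\begin{lemma}\label{res}
Give $(s,e)$ the weights $(r,1)$. Let $u,u'$ be coprime and weighted homogeneous
of weight $m=rn$, and suppose that $s^n$ occurs in $u$. Then
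\[ \Res_0\ e\,(A_e+B_e)\,dA\wedge dB=m^3/r. \]
\end{lemma}
\begin{proof}
Put $\tau=s/e^r$, and write $u=e^mU(\tau)$, $u'=e^mV(\tau)$, $a=U_\tau/U$ and
$b=V_\tau/V$. Then $eA_e=m-r\tau a$ and $eB_e=m-r\tau b$, while
$dA\wedge dB=m(a-b)\,d\tau\wedge de/e$. So the residue is the sum, over the
zeros of $U$, of the residues of
\[ m\bigl(2m(a-b)-r\tau(a^2-b^2)\bigr)\,d\tau. \]
The function $b$ is regular at these points. As $U$ has degree $n$, the residues of
$a\,d\tau$ add up to $n$, and those of $\tau a^2d\tau$ add up to $n^2$.
The total is $m(2mn-rn^2)=m^3/r$.
\end{proof}

\begin{proposition}\label{bezout}
Let $K=\C$, let $\cP$ be any non-empty finite set of points $(s_P,e_P)$, and let $m>0$. Let
$\varphi,\varphi'\in\bigcap_P\fa_{P,m}$ have degree $\leq D$. Suppose that
$\varphi_0$ and $\varphi_0'$, homogenized in degree $D$, define projective plane
curves with no common component. Then
\[ 4D^2>|\cP|\,m^2. \]
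\end{proposition}
\begin{proof}
Put $u=\varphi_0$ and $u'=\varphi'_0$, and give $(s-s_P,e-e_P)$ the weights $(4,1)$.
By \eqref{first}, the intersection multiplicity of the two curves at $P$ is at
least $m^2/4$. Equality holds exactly when the parts of weight $m$ of $u$ and $u'$ are
coprime. So B\'ezout's theorem gives $4D^2\geq|\cP|m^2$.

Suppose that equality holds. Then the curves meet only in $\cP$. Thus (c) applies
at each $P$, and (d) applies with $\deg u=\deg u'=D$. Since the initial forms at $P$
are coprime, one of them contains $(e-e_P)^m$ and one contains $(s-s_P)^{m/4}$.
In particular $m\leq D$, and $4$ divides $m$. Replace $\varphi$ by a general
linear combination of $\varphi$ and $\varphi'$. Then Lemma \ref{res} applies to
the initial forms at each $P$, and to the top degree parts.

Consider the form
\[ \Xi=(A_e^2+A_eB_e+B_e^2)\Bigl(\frac{\varphi_1}{u}-\frac{\varphi_1'}{u'}\Bigr)\,
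ds\wedge de. \]
Its degree is at most $-2-1+2<0$, so $\sum_P\Res_P\Xi=0$ by (d).

We now compute each residue. By \eqref{first}, the second factor of $\Xi$ differs from
$\varepsilon_P(A_s-B_s)$ by a function of order $\geq-2$ at $P$. The first factor
has order $\geq-2$, and $ds\wedge de$ has order $5$. By (c), this difference does
not contribute. Next,
\[ (A_e^2+A_eB_e+B_e^2)(A_s-B_s)
=(A_e+B_e)(A_sB_e-A_eB_s)+A_e^2A_s-B_e^2B_s. \]
Each of the last two terms has poles along only one of the curves, so it does
not contribute either. Therefore
\[ \Res_P\Xi=\Res_P\ \bigl(e-\tfrac23(e-e_P)\bigr)(A_e+B_e)\,dA\wedge dB. \]
The terms with $e$ add up to $D^3$, by (d) and Lemma \ref{res} with $r=1$. The
term with $e-e_P$ gives $m^3/4$ at each $P$, by (c) and Lemma \ref{res} with $r=4$.
Hence
\[ 0=D^3-\tfrac23\,|\cP|\,\frac{m^3}4=D^2\bigl(D-\tfrac23m\bigr). \]
This contradicts $0<m\leq D$.
\end{proof}

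It remains to prove (v). Suppose that $K=\C$ and that $R$ is finitely generated. The
piece of $\mathrm{gr}_wR$ of value $2k$ is a quotient of an ideal of $R$, so it is
a finite $R/\fp$-module. By \eqref{lifts} it contains $g^2\,\C[\bar x,y]$. Hence
$\C[\bar x,y]$ is finite over $R/\fp$.

So $R/\fp$ contains two elements of the same degree $(2k-1)m>0$ which, as
polynomials in $\bar x$ and $y$, vanish together only at the origin. Lift them to
homogeneous elements of $R$, written as in \eqref{form} with $D=km$. The two plane
curves so obtained meet only in the finite set $\cP$, so Proposition \ref{bezout}
applies. But $|\cP|\,m^2=4k^2m^2=4D^2$. This contradiction completes the proof of
Theorem \ref{main}.

\section{An application}

Contact Fano manifolds are now known to be homogeneous (see \cite{F}), and singular
contact varieties are studied in \cite{S}. Theorem \ref{main} shows that for
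contact varieties with quotient singularities and big anticanonical divisor, the
existence of an anticanonical model can depend on the characteristic.

\begin{theorem}
There is a projective family of threefolds over $\Spec{\mathbb Z}[1/210]$ whose
geometric fibers $Y$ have cyclic quotient singularities, a contact structure on
$Y_{reg}$, and big anticanonical divisor, and which has the following property. The ring
$\bigoplus_jH^0(Y,-jK_Y)$ is finitely generated for every fiber of positive
characteristic, but not for the complex fiber.
\end{theorem}

\begin{proof}
Take $k=2$ and $\cP=\{1,\dots,8\}\times\{0,1\}$. These sixteen points stay
distinct modulo every prime $p\geq11$. Let $Y\to\PP^3$ be the weighted blow-up at
each $P\in\cP$, with weights $(2,1,4)$ in the coordinates
$(\sigma,e-e_P,\beta_P)$. It has cyclic quotient singularities.
Let $G_P$ be the exceptional divisors, and let $H$ be the pull-back of a plane. Then
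\[ -K_Y=2L,\qquad\text{where}\quad L=2H-3\sum_PG_P. \]

The form $\sigma^2\theta$ is the local expression of the standard
${\mathcal O}(2)$-valued contact form on $\PP^3$. The coordinates $(t,q,b)$ of
Lemma \ref{chart} give an orbifold chart of $Y$, which is \'etale at the generic point of
$G_P$. By \eqref{local}, the form $\sigma^2\theta$ is $t^3$ times a contact form in this chart.
So $\theta$ defines an $L$-valued form which is contact in codimension one, and
hence on $Y_{reg}$.

The sections of $jL$ are the polynomials $\varphi$ of degree $\leq2j$ in
$\bigcap_P\fa_{P,3j}$. By Lemma \ref{val}, the elements of $R_j$ have degree $\leq2j$ in
$z_1,z_2,\zeta$. So $\varphi\mapsto g^j\sigma^{-2j}\varphi$ identifies $H^0(Y,jL)$ with
$R_j$. As $R_2$ contains $g^2$, $g^2z_1$, $g^2z_2$ and $g^2\zeta$, the divisor $-K_Y$ is big.

The anticanonical ring is the even part of $R$. Multiplication by $g$
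identifies the odd part of $R$ with an ideal of the even part. So the anticanonical
ring is finitely generated if and only if $R$ is. We conclude by parts (ii) and (v) of
Theorem \ref{main}.
\end{proof}

\end{document}
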